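# A Jordan–Hölder proof of the V-monoid theorem for Leavitt path algebras of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preusser computed the monoid of finitely generated projective modules over the Leavitt path algebra of a hypergraph, using Bergman's theory of ring coproducts. We give a self-contained proof from four short lemmas of linear algebra. It works for every field and every hypergraph, and it also yields heredity and the normal form basis. The defining relations of the monoid arise from one case of a Jordan–Hölder argument.

## 1. Statement and background

Let $K$ be a field. A *hypergraph* $H$ consists of a set $H^0$ of vertices and a set $H^1$ of hyperedges. Each hyperedge $h$ has a source $s(h)$ and a range $r(h)$, which are nonempty finite lists of vertices, with repetitions allowed.

An *arrow* is a hyperedge $h$ or its formal reverse $\bar h$, where $s(\bar h)=r(h)$, $r(\bar h)=s(h)$ and $\bar{\bar h}=h$. The algebra $L=L_K(H)$ is generated by the vertices and by *letters* $a_{ij}$, where $a$ is an arrow, $1\le i\le |s(a)|$ and $1\le j\le |r(a)|$. Its relations are
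$$uv=\delta_{uv}u,\qquad s(a)_i\,a_{ij}=a_{ij}=a_{ij}\,r(a)_j,\qquad \sum_k a_{ik}\bar a_{kj}=\delta_{ij}\,s(a)_i .$$
This is the definition in [P], with $\bar h_{ji}$ written for $h_{ij}^*$.

Let $V(L)$ be the monoid of isomorphism classes of finitely generated projective unital $L$-modules. Let $M(H)$ be the commutative monoid generated by $H^0$ subject to
$$\sum_i s(h)_i=\sum_j r(h)_j\qquad(h\in H^1).$$
The involution $v\mapsto v$, $a_{ij}\mapsto\bar a_{ji}$ interchanges left and right modules, so we work on the right.

**Theorem.** *Let $H$ be any hypergraph.*

1. *Every submodule of a projective unital $L$-module is isomorphic to a direct sum of modules $vL$ with $v\in H^0$. In particular, $L$ is right and left hereditary.*
2. *The assignment $v\mapsto[vL]$ defines a natural isomorphism $\theta:M(H)\to V(L)$.*

### Previous proofs

Part 2, together with heredity for finite $H$, is Preusser's theorem [P, §9]. His proof reduces to finite hypergraphs and invokes Bergman's theorem on adjoining a universal isomorphism between projective modules [B2, Theorem 5.2]. Bergman obtains that theorem by a matrix reduction to a coproduct of rings, followed by his structure theory of modules over coproducts and of homomorphisms between them [B1]. The difficulty lies in that theory. Bergman and Dicks [BD] extended the realization of monoids by hereditary algebras beyond the finitely generated case.

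The computations for graphs [AMP] and separated graphs [AG] also use Bergman's results, as does the later graded theory [HLP]. For ordinary finite graphs, heredity has a direct proof [AS]. I know of no earlier proof of part 2 in this generality that avoids the coproduct theory.

### What is new

The contribution is the proof. It uses no coproducts, Morita theory, Diamond Lemma or reduction to finite hypergraphs, and it assumes no result from the papers above.

We filter a module by *vector subspaces*, so that each step either adds unconstrained vectors or applies an arrow once. Such filtrations survive intersection with any subspace. Intersecting with a submodule gives part 1, and intersecting two filtrations with each other gives part 2.

Sections 2–4 contain the whole proof, including the basis theorem of [P, §5]. Section 5 deduces the graded $V$-monoid and the growth theorem of [P]. We do not reprove Bergman's theorem over an arbitrary base algebra.

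Three existing ideas are used.

- Finding free generators of a submodule along a well-ordering is the Schreier technique of Lewin [L]. Compare the exposure process of [EPS], from which we borrow the words "free" and "forced", with a different meaning.
- Proving a normal form by constructing an action on normal words is van der Waerden's trick.
- The grid of intersections comes from the Schreier–Zassenhaus proof of the Jordan–Hölder theorem.

## 2. Steps and series

All modules are unital, so a module $X$ equals $\bigoplus_v Xv$. Elements of $Xv$ have *type* $v$. By a *subspace* we always mean a $K$-subspace $U=\bigoplus_v Uv$. Bases of subspaces and of their quotients are chosen to consist of elements that have a type.

For a list $t$ of vertices, let $U^t$ be the space of rows whose $i$th entry lies in $Ut_i$. Right multiplication by the matrix $(a_{ij})$ is a map $X^{s(a)}\to X^{r(a)}$, written $x\mapsto xa$. The relations of $L$ say exactly this:

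> $(*)$ A module is a vector space $X=\bigoplus_v Xv$ together with a linear map $X^{s(a)}\to X^{r(a)}$ for every arrow $a$, such that the maps for $a$ and $\bar a$ are mutually inverse.

A module is *free on* a set $B$ of typed elements if every type-preserving map from $B$ to a module extends uniquely to a homomorphism. Since $\operatorname{Hom}(vL,Y)=Yv$, the free module on $B$ is $\bigoplus_{b\in B}\operatorname{type}(b)L$. Free modules are projective, and every module is a quotient of one. For finite $B$, put
$$[B]=\sum_{b\in B}\operatorname{type}(b)\in M(H).$$

For a subspace $U$ of a module, define
$$D_a(U)=\{x\in U^{s(a)}: xa\in U^{r(a)}\}.$$
Then $D_a(U\cap W)=D_a(U)\cap D_a(W)$, and $x\mapsto xa$ is an isomorphism $D_a(U)\to D_{\bar a}(U)$.

**Definition.** An inclusion of subspaces $U\subseteq U'$ is a *step* if it is of one of the following two kinds.

- It is *free* if $D_a(U')=D_a(U)$ for all arrows $a$. This includes the case $U=U'$.
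- It is *forced along $a$* if there is $x\in U^{s(a)}$, called a *witness*, such that the $|r(a)|$ entries of $xa$ form a basis of $U'$ modulo $U$, and
$$D_a(U')=D_a(U)\oplus Kx,\qquad D_c(U')=D_c(U)\quad(c\ne a,\bar a).$$

In a step forced along $a$, **every element of $D_a(U')\setminus D_a(U)$ is a witness**, because it is a nonzero multiple of $x$ plus an element of $D_a(U)$.

A *series* of a subspace $W$ is a well-ordered chain of subspaces from $0$ to $W$ in which successive terms form steps and terms at limit ordinals are unions of the earlier terms. For each free step $U\subseteq U'$, choose a basis of $U'$ modulo $U$. The union of these bases is called a *set of generators* of the series.

**Lemma 1 (extension).** *Call a type-preserving linear map $f$ from $W$ to a module $Y$ a partial homomorphism if $f(xa)=f(x)a$ for all arrows $a$ and all $x\in D_a(W)$. If $W$ has a series with generators $B$, then every type-preserving map $B\to Y$ extends uniquely to a partial homomorphism $W\to Y$. In particular, if $W$ is a submodule, it is free on $B$.*

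*Proof.* Extend along the series. Note that the condition on $f$ for $(a,x)$ is equivalent to the condition for $(\bar a,xa)$.

A free step imposes no new condition, and the values on its basis are given. A forced step $U\subseteq U'$ imposes just the condition $f(xa)=f(x)a$ for its witness, and this prescribes $f$ on a basis of $U'$ modulo $U$. At a limit ordinal, every condition has already occurred.

On a submodule, partial homomorphisms are exactly homomorphisms. ∎

**Lemma 2 (intersection).** *If $U\subseteq U'$ is a step and $W$ is a subspace, then $U\cap W\subseteq U'\cap W$ is a step.*

*Proof.* There are embeddings
$$\frac{U'\cap W}{U\cap W}\hookrightarrow\frac{U'}{U},\qquad \frac{D_c(U'\cap W)}{D_c(U\cap W)}\hookrightarrow\frac{D_c(U')}{D_c(U)}\quad\text{for every arrow }c.$$
Suppose $U\cap W\subseteq U'\cap W$ is not free. Then $U\subseteq U'$ is forced along some $a$, and there is $x\in D_a(U'\cap W)\setminus D_a(U)$. This $x$ is a witness for $U\subseteq U'$, and the entries of $x$ and $xa$ lie in $W$. By the embeddings, $x$ is also a witness for $U\cap W\subseteq U'\cap W$. ∎

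Thus a series of a module, intersected with a subspace $W$, is a series of $W$. If $\dim W<\infty$, deleting repetitions leaves a finite series, since a new term can first appear only at a successor ordinal.

**Lemma 3 (Jordan–Hölder).** *If two finite series of a finite-dimensional subspace $W$ have generators $B$ and $B'$, then $[B]=[B']$ in $M(H)$.*

*Proof.* Give a forced step *rank* $0$. Give a free step $U\subseteq U'$ rank $[C]$, where $C$ is a basis of $U'$ modulo $U$. We must show that the two series $(U_i)$ and $(U'_j)$ have the same total rank.

By Lemma 2, all horizontal and vertical inclusions between neighbours in the grid $(U_i\cap U'_j)$ are steps. Apart from steps $0\subseteq0$, the two routes from $0$ to $W$ along the boundary are the given series. One route can be moved to the other one square at a time. So it suffices to compare the two routes around a square:
$$P\subseteq Q\subseteq R\quad\text{and}\quad P\subseteq Q'\subseteq R,\qquad\text{where }P=Q\cap Q'.$$

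For each hyperedge $h$, both routes have exactly $\dim D_h(R)/D_h(P)$ steps forced along $h$ or $\bar h$. This leaves four cases.

1. *All steps are free.* Both total ranks equal $[C]$ for a basis $C$ of $R$ modulo $P$.
2. *All steps are forced.* Both total ranks are $0$.
3. *Each route has one forced step, along the same arrow.* The forced steps add the same dimension in each type. Hence so do the free steps, and the ranks agree.
4. *Each route has one forced step, along $a$ on the route through $Q$ and along $\bar a$ on the route through $Q'$.*

In case 4, choose $x\in D_a(R)\setminus D_a(P)$ and put $y=xa$, so that $x=y\bar a$. Free steps change neither $D_a$ nor $D_{\bar a}$. Hence $x$ is a witness on the first route and $y$ is a witness on the second. In particular, no entry of $y$ or of $x$ lies in $P$. A witness has its entries in the lower term of its step, so the forced steps must be $Q\subseteq R$ and $Q'\subseteq R$.

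Thus the entries of $x$ lie in $Q$ and form a basis of $R$ modulo $Q'$. Since $Q/P$ embeds in $R/Q'$, they also form a basis of $Q$ modulo $P$. The first route therefore has total rank $\sum_i s(a)_i$. Symmetrically, the second has total rank $\sum_j r(a)_j$. These are equal by the defining relation of $M(H)$. ∎

## 3. Free modules have series

Regard the letter $a_{ij}$ as an edge from $s(a)_i$ to $r(a)_j$. A *normal path* is a vertex, or a path of letters with no subword $a_{i1}\bar a_{1j}$. These are the nod-paths of [P].

**Lemma 4.** *Let $F$ be the free module on $B$.*

1. *The elements $bp$, where $b\in B$ and $p$ is a normal path starting at $\operatorname{type}(b)$, form a $K$-basis of $F$.*
2. *$F$ has a series that begins with the free step $0\subseteq KB$ and has only forced steps afterwards. The series can be chosen so that a given finite subset of $F$ lies in a term of finite index.*

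Taking $B=H^0$ shows that the normal paths form a basis of $L$, which is the basis theorem of [P, §5].

*Proof.* We construct a module $F$ with both properties. By Lemma 1 it is then the free module on $B$.

**The space.** Let $F$ have as basis the formal *words* $bp$ of part 1. The type of a word is the end vertex of $p$, and we identify $b\cdot\operatorname{type}(b)$ with $b$.

Let $w$ be a word of type $s(a)_i$. Then $wa_{ij}$ is a word unless $i=1$ and $w$ ends in a letter $\bar a_{k1}$. This condition does not depend on $j$. When the $wa_{ij}$ are words, call $\beta=(w,a,i)$ an *$a$-block* and say that it *produces* them. Every word outside $B$ is produced by exactly one block. Put
$$x_\beta=we_i\in F^{s(a)},\qquad y_\beta=\sum_j (wa_{ij})e_j\in F^{r(a)},$$
where $we_i$ denotes the row with $w$ in position $i$ and zeros elsewhere.

**The action.** For each arrow $a$, the vectors
$$x_\beta\quad(\beta\text{ an }a\text{-block}),\qquad y_\gamma\quad(\gamma\text{ an }\bar a\text{-block})\tag{1}$$
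form a basis of $F^{s(a)}$. Indeed, the $x_\beta$ are all the standard basis vectors $we_i$ except those of the form $(w'\bar a_{k1})e_1$. There is one such missing vector for each $\bar a$-block $\gamma=(w',\bar a,k)$, and $y_\gamma$ is that vector plus a sum of $x_\beta$'s.

Define $F^{s(a)}\to F^{r(a)}$ by $x_\beta\mapsto y_\beta$ and $y_\gamma\mapsto x_\gamma$. The maps for $a$ and $\bar a$ are mutually inverse, so $F$ is a module by $(*)$. Since $x_\beta a=y_\beta$, each formal word $bp$ is the product of $b$ and $p$ in this module. This gives property 1.

**The series.** Well-order the blocks $(w,a,i)$ by the length of $w$, using any well-order within each length. Given finitely many words, move to the front the finitely many blocks that produce these words and their prefixes, keeping their relative order. Each block $(w,a,i)$ with $w\notin B$ still comes after the block that produces $w$.

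Identify the blocks with an initial segment of the ordinals. Let $U_\alpha$ be spanned by $B$ and the words produced by blocks $\beta<\alpha$. Then $U_0=KB$, and the given words lie in some $U_n$ with $n$ finite. We claim:

> $D_a(U_\alpha)$ is spanned by those vectors in (1) whose blocks precede $\alpha$.

These vectors belong to $D_a(U_\alpha)$, because $x_\beta$ and $y_\beta$ have entries in $U_\alpha$ when $\beta<\alpha$. Conversely, expand a nonzero $z\in D_a(U_\alpha)$ in the basis (1), and let $\delta$ be the last block that occurs. The words produced by $\delta$ occur in $y_\delta$. They do not occur in $x_\delta$, nor in $x_\beta$ or $y_\beta$ for $\beta<\delta$. So they have nonzero coefficients in $z$ or in $za$. They therefore lie in $U_\alpha$, which means $\delta<\alpha$.

By the claim, $0\subseteq U_0$ is free, and for each $a$-block $\beta$ the inclusion $U_\beta\subseteq U_{\beta+1}$ is forced along $a$ with witness $x_\beta$. This gives property 2. ∎

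## 4. Proof of the Theorem

**Part 1.** A submodule $N$ of a projective module embeds in a free module $F$. By Lemma 4, $F$ has a series. By Lemma 2, so does $N$. By Lemma 1, $N$ is free. This applies in particular to the right ideals of $L=\bigoplus_v vL$, and the involution gives the statement on the left.

**Part 2.** Left multiplication by $(h_{ij})$ is an isomorphism $\bigoplus_j r(h)_jL\to\bigoplus_i s(h)_iL$, with inverse given by $\bar h$. So $\theta$ is well defined. A finitely generated projective module is a direct sum of modules $vL$ by part 1, and the sum is finite. So $\theta$ is surjective.

For injectivity, suppose that $F$ is free on each of two finite sets $B$ and $B'$. We must show that $[B]=[B']$.

By Lemma 4 applied to $B$, some finite-dimensional subspace $W\supseteq B\cup B'$ has a finite series with generators $B$. Now take the series of $F$ that Lemma 4 gives for $B'$, and intersect it with $W$. This yields a finite series of $W$ whose generators can be chosen to be $B'\sqcup C$ for some set $C$. By Lemma 3,
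$$[B]=[B']+[C].$$

It remains to see that $C$ is empty. Lemma 1 for the second series gives a partial homomorphism $f:W\to F$ that kills $B'$ and fixes $C$ pointwise. Let $g$ be the endomorphism of $F$ that agrees with $f$ on $B$. By uniqueness in Lemma 1 for the first series, $g|_W=f$. So $g$ kills $B'$, and hence $g=0$. But $g$ fixes the elements of $C$, which are nonzero. Thus $C=\varnothing$.

Finally, suppose a hypergraph morphism $\phi:H\to H'$ induces an algebra map $L\to L'$ with $v\mapsto\phi^0(v)$. (This requires $\phi^0$ to be injective, since distinct vertices are orthogonal.) Extension of scalars sends $vL$ to $\phi^0(v)L'$, so $\theta$ is natural. ∎

## 5. The graded monoid and growth

This section is not needed for the Theorem. It recovers the other two principal computations of [P].

### The graded monoid

Let $\Gamma$ be any group. An *admissible weight map* assigns degrees $\omega(h_{ij})\in\Gamma$ satisfying $\omega(h_{ij})=\sigma_i\rho_j^{-1}$, where for each $h$ we put
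$$\sigma_i=\omega(h_{i1})\omega(h_{11})^{-1},\qquad \rho_j=\omega(h_{1j})^{-1}.$$
It grades $L$, with vertices in degree $1$ and $h_{ij}^*$ in degree $\omega(h_{ij})^{-1}$.

Preusser's *covering hypergraph* $\widetilde H$ has vertices $v_\gamma$ and hyperedges $h_\gamma$ for $\gamma\in\Gamma$, with
$$s(h_\gamma)_i=(s(h)_i)_{\sigma_i\gamma},\qquad r(h_\gamma)_j=(r(h)_j)_{\rho_j\gamma}.$$
The monoid $M(\widetilde H)$ is the one called $M^{\mathrm{gr}}(H)$ in [P].

**Corollary 5** ([P, §10]). *The monoid $V^{\mathrm{gr}}(L)$ of finitely generated graded projective left modules is isomorphic to $M(\widetilde H)$.*

*Proof.* By the left-handed form of $(*)$, a graded left $L$-module is a family of vector spaces $vX_\gamma$ together with an isomorphism
$$\bigoplus_j r(h)_jX_{\rho_j\gamma}\longrightarrow\bigoplus_i s(h)_iX_{\sigma_i\gamma}$$
for every $h$ and $\gamma$. These are exactly the data of a left $L_K(\widetilde H)$-module, and the morphisms agree as well. This equivalence preserves projectivity and finite generation. Apply the Theorem to $\widetilde H$. ∎

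### Growth

We recall the terms of [P, §6]. A *quasi-cycle* is a path $p$ of positive length such that $p^2$ is normal, but $q^2$ is not normal for any nonempty subword $q$ of $p^2$ shorter than $p$.

Write $p\rightsquigarrow q$ if $poq$ is normal for some path $o$ of positive length that does not have $p$ as a prefix. A quasi-cycle $p$ is *selfconnected* if $p\rightsquigarrow p$. A *chain* is a sequence $p_1,\dots,p_k$ of quasi-cycles, no two of them cyclic shifts of each other, such that for each $i<k$ either $p_ip_{i+1}$ is normal or $p_i\rightsquigarrow p_{i+1}$.

**Corollary 6** ([P, §6]). *For finite nonempty $H$, the algebra $L$ has polynomial growth if and only if no quasi-cycle is selfconnected. In that case $\operatorname{GKdim}L$ is the maximal length of a chain.*

*Proof.* By the construction in Lemma 4, a normal path of length $n$ times a letter is a combination of normal paths of length at most $n+1$. So the growth function of $L$ counts normal paths of length at most $n$. Those of positive length are the walks in the finite graph $G$ whose nodes are the letters, with an edge $x\to y$ when $xy$ is normal.

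We use Ufnarovskii's count of walks in a finite directed graph [U]. If two distinct cycles share a node, the number of walks grows exponentially. Otherwise, the number of walks of length at most $n$ grows polynomially of degree $d$, where $d$ is the largest number of cycles met by one walk.

Suppose two distinct cycles share a node, and let $p$ be a shortest closed walk in their strongly connected component. Then $p$ is a quasi-cycle and has no chords. Since the component contains another cycle, it contains a letter $z$ outside $p$. Choose a walk $pop$ with $z$ in $o$, and delete all initial copies of $p$ from $o$. This shows $p\rightsquigarrow p$.

Suppose instead that the cycles are disjoint. Then the quasi-cycles are exactly the cycles of $G$, read from any starting node. If $pop$ is a walk, then $o$ is a power of $p$, so no quasi-cycle is selfconnected. Deleting initial copies as before, we see that chains correspond to sequences of distinct cycles, each reachable from the preceding one. Their maximal length is $d$. ∎
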